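\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity of Discrete Isomonodromic Dynamics]{On the Rigidity of the Discrete Isomonodromic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

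\begin{abstract}
We consider the moduli spaces of linear difference systems given by rational matrices with a simple divisor, of any rank and with any number of poles. They are the spaces of initial conditions of the higher-order analogues of the difference Painlev\'e~V equation. We prove a Torelli theorem for these spaces. For generic parameters, and in every dimension greater than two, any isomorphism in codimension one between two of them is a discrete isomonodromic transformation composed with symmetries from a short explicit list. The same holds for any birational change of variables, rational in time, that conjugates one non-trivial isomonodromic transformation to another. This solves the equivalence problem for the generic systems of this class and determines all of their B\"acklund transformations. The proof passes through characteristic $p$, where the isomonodromic dynamic has a complete set of first integrals and its $p$-th iterate is a twisted form of the isospectral dynamic.
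\end{abstract}
\maketitle

\section{Introduction}

The theory of second-order discrete Painlev\'e equations owes much of its strength to a classification. H.~Sakai \cite{Sak01} attached to each equation a family of rational surfaces, its \emph{spaces of initial conditions}. He showed that the isomorphisms between generic members of such a family are governed by an extended affine Weyl group, whose translations are the equations themselves. One therefore knows every dynamic that these surfaces can carry, and one has a method for deciding whether two equations differ only by a change of variables, see \cite{Mas18,DFS26}.

Equations of higher order come mostly from the re-factorization of matrix functions. Permuting the factors gives the isospectral maps of J.~Moser and A.~Veselov \cite{MV91}. Permuting them while shifting the spectral variable gives the isomonodromic transformations of A.~Borodin \cite{Bor04} and I.~Krichever \cite{Kri04}. These include the difference Painlev\'e equation dPV \cite{AB06} and discrete Garnier systems \cite{OR16}. A.~Dzhamay \cite{Dzh08} compared the two dynamics on rational matrices with a simple divisor and found that, for two poles, one Lagrangian generates both. E.~Rains \cite{Rai16,Rai19} built a general geometric theory that provides spaces of initial conditions for such systems, together with isomorphisms between them.

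These works construct maps. The other half of Sakai's theory, which says that there are \emph{no further maps}, has to our knowledge been missing above dimension two. For surfaces it is proved with the intersection form and the exceptional curves, and these have no evident substitute. In this paper we prove it for rational matrices with a simple divisor and generic parameters, in every rank and for every number of poles. We now describe the setting and state the results.

\subsection{Rational matrices with a simple divisor}
Let $k$ be an algebraically closed field, let $r,n\geq2$, and put $g=(r-1)(n-1)$. A \emph{type} of size $(r,n)$ is a collection
\begin{equation}\label{eq:type}
\theta=(z_1,\dots,z_n;\ \zeta_1,\dots,\zeta_n;\ \rho_1,\dots,\rho_r;\ \kappa_1,\dots,\kappa_r),\qquad \sum_j\kappa_j=\sum_i(z_i-\zeta_i),
\end{equation}
of elements of $k$, with the $\rho_j$ distinct and non-zero. It is \emph{generic} if all polynomial relations among its entries over the prime field follow from the one displayed. As in \cite{Dzh08}, we consider the matrices
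\begin{equation}\label{eq:L}
\bL(z)=\bL_0+\sum_{i=1}^n\frac{\bL_i}{z-z_i},\qquad \bL_0=\diag(\rho_1,\dots,\rho_r),\qquad \operatorname{rank}\bL_i=1\quad(i\geq1),
\end{equation}
such that $\det\bL(z)$ vanishes at the points $\zeta_i$ and the diagonal entries of $\bL_1+\dots+\bL_n$ are $\rho_j\kappa_j$. Let $M_\theta$ be the space of these matrices modulo diagonal conjugation. For generic $\theta$ it is irreducible of dimension $2g$. If $\bL$ is allowed to act on any vector bundle of degree zero, we get a larger space $\cM_\theta\supset M_\theta$, the \emph{space of initial conditions} (Definition~\ref{def:dconn}). The case $g=1$ is the surface of dPV.

\subsection{The isospectral and the isomonodromic transformations}
Let $\Lambda$ be the lattice of integer combinations
\[
\delta=\sum_i l_i[z_i]+\sum_i m_i[\zeta_i]+\sum_j e_j[\infty_j]
\]
of $2n+r$ symbols, with the sum of all coefficients equal to zero. For $h\in k$ we write $\theta+h\delta$ for the type with entries $z_i+hl_i$, $\zeta_i-hm_i$, $\rho_j$, $\kappa_j-he_j$. Each $\delta$ defines a birational map
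\[
T_\delta:M_\theta\rat M_{\theta+h\delta},\qquad \bL(z)\mapsto\mathbf{R}(z+h)\bL(z)\mathbf{R}(z)^{-1},
\]
where $\mathbf{R}(z)$ is a rational matrix. We recall the construction in Section~\ref{sec:mod}. The map is \emph{isospectral} when $h=0$ and \emph{isomonodromic} when $h=1$. Unless we say otherwise, $h=1$. The maps of \cite{Dzh08} have $n=2$ and $\delta=[\zeta_2]-[z_2]$. The vector $\delta_0=\sum_i[\zeta_i]-\sum_i[z_i]$ gives the trivial transformation $\bL(z)\mapsto\bL(z+h)$.

\subsection{Elementary symmetries}
The following birational maps will be called \emph{elementary symmetries}.
\begin{enumerate}
\item[(S1)] Relabeling of the $z_i$, of the $\zeta_i$, and of the pairs $(\rho_j,\kappa_j)$.
\item[(S2)] $\bL(z)\mapsto c\,\bL(z+b)$, where $b\in k$ and $c\in k^*$.
\item[(S3)] $\bL(z)\mapsto(\bL(z)^{T})^{-1}$.
\item[(S4)] $\bL(z)\mapsto\bL(-z-1)^{T}$.
\item[(S5)] For $r=2$, multiplication of $\bL(z)$ by $(z-z_i)/(z-\zeta_j)$. This exchanges a pole and a zero.
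\item[(S6)] For $n=2$, the symmetries of the Mellin dual system (cf.~\cite{Har94,AB06}). Write $\bL(z)=\bL_0+\mathbf{P}(z-\mathbf{Z})^{-1}\mathbf{Q}$ with $\mathbf{Z}=\diag(z_1,z_2)$. Up to conjugation, $\bL$ is equivalent to the $2\times2$ Fuchsian system
\begin{equation}\label{eq:fuchs}
-x\,\frac{d\chi}{dx}=\big(\mathbf{Z}+\mathbf{Q}(x-\bL_0)^{-1}\mathbf{P}\big)\chi ,
\end{equation}
which has singular points $0,\infty,\rho_1,\dots,\rho_r$ and residues of rank one at the $\rho_j$. Move any two singular points to $0$ and $\infty$ by a M\"obius map. Make one of the two exponents vanish at each remaining point $x_j$ by multiplying $\chi$ by a power of $x-x_j$. Then pass back to a matrix $\bL$.
\end{enumerate}
Each symmetry takes a generic type to a type that is generic up to (S2), so the symmetries can be composed freely. A map is \emph{standard} if it is a transformation $T_\delta$ followed by elementary symmetries.

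\subsection{The rigidity theorems}
Our first result is a Torelli theorem for the spaces of initial conditions.

\begin{theorem}\label{thm:torelli}
Let $\theta$ and $\theta'$ be generic complex types of sizes $(r,n)$ and $(r',n')$, with $g\geq2$. Let $\Phi:\cM_\theta\rat\cM_{\theta'}$ be a birational map that is regular outside a closed subset of codimension at least two. Then $(r,n)=(r',n')$ and $\Phi$ is standard.
\end{theorem}

The hypothesis holds for every isomorphism in codimension one, which is the usual geometric form of singularity confinement in higher dimensions. Thus, up to elementary symmetries, re-factorization produces every discrete dynamic that has the $\cM_\theta$ as its spaces of initial conditions. Moreover, the abstract space $\cM_\theta$ determines the rank, the number of poles, and the type up to integer shifts and symmetries. In the other direction, the maps $T_\delta$ and (S1)--(S5) are isomorphisms of these spaces by construction.

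The second result makes no regularity assumption on the change of variables.

\begin{theorem}\label{thm:equiv}
Let $\theta$ and $\theta'$ be as above, with lattices $\Lambda$ and $\Lambda'$. Let $\delta\in\Lambda\setminus\ZZ\delta_0$ and $\delta'\in\Lambda'$. Suppose that a birational map $\Phi(s):M_{\theta+s\delta}\rat M_{\theta'+s\delta'}$, depending rationally on the time $s$, satisfies
\begin{equation}\label{eq:conj}
\Phi(s+1)\circ T_\delta=T_{\delta'}\circ\Phi(s).
\end{equation}
Then $(r,n)=(r',n')$ and $\Phi(s)$ is standard, where the constants in \textup{(S2)} may depend on $s$.
\end{theorem}

So the equivalence problem for these equations reduces to a comparison of their parameters. In particular, a single non-trivial equation $T_\delta$ determines its linear problem within our class, and all of its B\"acklund transformations are standard. We do not treat special values of $\theta$, non-simple divisors, or $q$-difference systems.

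\subsection{The isomonodromic dynamic in characteristic $p$}
An isospectral map can be recognized from its invariant tori. The isomonodromic maps do not preserve these tori, but they preserve other ones after reduction modulo a prime.

Let $B_\theta$ be the set of polynomials $F(z,w)$, of degree $n$ in $z$ and $r$ in $w$, of the form
\begin{equation}\label{eq:F}
F=w^r\prod_i(z-z_i)+\dots+(-1)^r\prod_j\rho_j\prod_i(z-\zeta_i),
\end{equation}
whose roots near $z=\infty$ are $w=\rho_j(1+\kappa_j/z+O(z^{-2}))$. Let $C_F\subset\PP^1\times\PP^1$ be the curve $F=0$. Its \emph{marked points} are $[z_i]=(z_i,\infty)$, $[\zeta_i]=(\zeta_i,0)$ and $[\infty_j]=(\infty,\rho_j)$. Elements of $\Lambda$ thus become divisors on $C_F$, and $\delta_0=\operatorname{div}w$. For $h=0$ the curves $C_F$ are the spectral curves of the matrices $\bL$, and $T_\delta$ is the translation by $\delta$ on their Jacobians.

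Now let $\operatorname{char}k=p$ and $h=1$. Put $\wp(x)=x^p-x$, $t=\wp(z)$, and
\[
\theta^{[p]}=\big(\wp(z_i);\wp(\zeta_i);\rho_j^p;\wp(\kappa_j)\big),\qquad \bPsi(z)=\bL(z+p-1)\cdots\bL(z+1)\bL(z).
\]

\begin{theorem}\label{thm:modp}
Suppose that the $2n$ points $z_i,\zeta_i$ are distinct modulo $\FF_p$.
\begin{enumerate}[(i)]
\item The formula $I=\prod_i(t-\wp(z_i))\det(w-\bPsi)$ defines a morphism $I:\cM_\theta\to B_{\theta^{[p]}}$, and $I\circ T_\delta=I$ for all $\delta$.
\item If $C_F$ is smooth and the scheme-theoretic fiber $I^{-1}(F)$ is not empty, then this fiber is a torsor under the Jacobian of $C_F$. The map $T_\delta^p$ acts on it as the translation by $\delta$.
\item If $\theta$ is generic, then $I$ maps $M_\theta$ dominantly to the $g$-dimensional space $B_{\theta^{[p]}}$.
\end{enumerate}
\end{theorem}

For example, over a finite field $\FF_q$ every orbit with a smooth curve $C_F$ has period at most $p(\sqrt q+1)^{2g}$.

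The matrix $\bPsi$ is the $p$-curvature of the difference system \cite{vdPS97}. N.~Joshi, P.~Roffelsen and T.~Lasic Latimer \cite{JR26,JLR26} used such products to find integrals of second-order Painlev\'e equations in finite characteristic. Part (ii) is a difference analogue of results on flat connections \cite{BB07,Gro16}, and it is closely related to the finite-order case of the theory in \cite{Rai19}. We give a direct proof. Two further ideas are borrowed. Studying automorphisms through invariants that exist only modulo $p$ goes back to work on the Weyl algebra \cite{Tsu05,BK05}. Recovering the data of a moduli problem from a fibration by Jacobians is familiar from Higgs bundles, see \cite{BG03}.

\subsection{Organization of the paper}
Section~\ref{sec:mod} defines the spaces $\cM_\theta$ and the maps $T_\delta$. In Section~\ref{sec:isosp} we find all isomorphisms between families of spectral curves. In Section~\ref{sec:isom} we prove Theorem~\ref{thm:modp}, classify the maps that preserve the integrals in characteristic $p$, and lift the answer to characteristic zero.

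\section{Elementary Modifications}\label{sec:mod}

This section collects standard constructions, cf.~\cite{AB06,AB09}, in a form valid in every characteristic and for every step $h$. We write $\sigma(z)=z+h$ and assume that the $2n$ points $z_i,\zeta_i$ are distinct modulo $h\ZZ$.

\subsection{The spaces of initial conditions}

\begin{definition}\label{def:dconn}
A \emph{d-connection} of type $\theta$ is a vector bundle $E$ of rank $r$ on $\PP^1$ with a rational isomorphism $\bL:E\rat\sigma^*E$ such that:
\begin{enumerate}[(i)]
\item $\bL$ is regular and invertible away from the points $z_i$ and $\zeta_i$;
\item $\bL$ is regular at $\zeta_i$, $\bL^{-1}$ is regular at $z_i$, and the determinants of these regular maps have simple zeros there;
\item $\bL=\diag\big(\rho_j(1+\kappa_j/z)\big)+O(z^{-2})$ in some frame at infinity.
\end{enumerate}
We denote by $\cM_\theta$ the moduli space of d-connections with $\deg E=0$.
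\end{definition}

Since the $\rho_j$ are distinct, the off-diagonal terms of $\bL$ at infinity can be removed order by order by a formal change of frame. In particular, $M_\theta$ is the open part of $\cM_\theta$ where $E$ is trivial. Expanding $\det\bL$ at infinity gives
\begin{equation}\label{eq:deg}
\sum_j\kappa_j-\sum_i z_i+\sum_i\zeta_i=-h\deg E,
\end{equation}
which replaces the relation in \eqref{eq:type} when $\deg E\neq0$.

Let $\theta$ be generic and $h\in\{0,1\}$. Then $E$ has no proper non-zero invariant subbundle, since \eqref{eq:deg} for that subbundle would be a new relation on $\theta$. Hence $(E,\bL)$ has only scalar endomorphisms. Also, $\bL$ is a regular map $E\to\sigma^*E\otimes\cO(n)$, so consecutive degrees in the splitting of $E$ differ by at most $n$. We remove the scalars by fixing a non-zero vector in the $\rho_1$-eigenline at infinity. The d-connections with these two properties then form an algebraic space of finite type over $\ZZ$, and $\cM_\theta$ is its fiber over $\theta$. This allows us to reduce $\cM_\theta$ modulo $p$.

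\subsection{Spectral curves}\label{ssec:spectral}
The conditions defining $B_\theta$ fix the coefficients of $w^r$, $w^0$, $z^n$ and $z^{n-1}$, and they are compatible by \eqref{eq:type}. Thus $B_\theta$ is an affine space of dimension $g$:
\begin{equation}\label{eq:V}
B_\theta=F_0+V,\qquad V=\operatorname{span}\{z^aw^b:\ 0\leq a\leq n-2,\ 1\leq b\leq r-1\}.
\end{equation}
A general curve of this bidegree determines its type up to relabeling. So for generic $\theta$ the generic member of $B_\theta$ is the generic curve of this bidegree, which is smooth of genus $g$.

Let $h=0$. Then $F=\prod_i(z-z_i)\det(w-\bL)$ belongs to $B_\theta$. Suppose that $C_F$ is smooth. Let $w$ act on $E$ as $\bL$, and let $w^{-1}$ act as $\bL^{-1}$ near the $z_i$. This makes $E$ the direct image of a line bundle $\cN$ on $C_F$ and identifies the fiber of $\cM_\theta$ over $F$ with $\Pic^{g+r-1}C_F$. The bundle $E$ is trivial exactly when $\cN$ lies off a theta divisor, see \cite{BNR89}.

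\subsection{The transformations $T_\delta$}
We change $E$ at one point and keep $\bL$ as a rational map.
\begin{itemize}
\item Replace $E$ near $\zeta_i$ by $\bL^{-1}(\sigma^*E)$. This is $T_{[\zeta_i]}$. It raises $\deg E$ by one and moves $\zeta_i$ to $\zeta_i-h$.
\item The same operation near $z_i$ is $T_{-[z_i]}$. It lowers $\deg E$ by one and moves $z_i$ to $z_i-h$.
\item Multiply the $j$-th vector of a formal diagonalizing frame at infinity by $z$. This is $T_{[\infty_j]}$. It raises $\deg E$ by one and moves $\kappa_j$ to $\kappa_j-h$.
\end{itemize}
The first two operations are re-factorizations: if $E'$ is the new bundle, then $E\rat E'\rat\sigma^*E$ is replaced by $E'\rat\sigma^*E\rat\sigma^*E'$. All three are invertible, commute with each other, and make sense in families in which $h$ varies. They define isomorphisms $T_\delta:\cM_\theta\to\cM_{\theta+h\delta}$. For $h=0$ we have $T_\delta(\cN)=\cN(\delta)$.

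\begin{lemma}\label{lem:irr}
Let $\theta$ be generic and $h\in\{0,1\}$. Then $M_\theta$ and $\cM_\theta$ are irreducible of dimension $2g$, and $T_\delta$ restricts to a birational map $M_\theta\rat M_{\theta+h\delta}$.
\end{lemma}

\begin{proof}
The matrices \eqref{eq:L} of all types form an irreducible variety, and those with a smooth spectral curve form a non-empty open subset of it. For generic $\theta$ they are therefore dense in $M_\theta$. By Section~\ref{ssec:spectral}, $M_\theta$ is irreducible of dimension $2g$.

The triviality of the bundle obtained from $\bL$ by $T_\delta$ is an open condition on $(h,\theta,\bL)$. It holds at a general point of $h=0$, and hence at the generic point. Rescaling $z$ gives the case $h=1$. So $T_\delta$ is birational.

It remains to show that the open sets $T_\delta^{-1}(M_{\theta+h\delta})$, which are irreducible and meet $M_\theta$, cover $\cM_\theta$. If $E$ is not trivial, then $E(-1)$ has a section that does not vanish at infinity. Hence some $T_{-[\infty_j]}$ lowers $h^0(E(-1))$ by one. By Serre duality, some $T_{[\infty_l]}$ then lowers $h^1$ by one, and so leaves $h^0$ unchanged. Repeating these two steps, we reach $h^0(E(-1))=0$, and then $E$ is trivial.
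\end{proof}

\section{The Isospectral Case}\label{sec:isosp}

In this section $\theta$ is generic and $g\geq2$. We put $K=k(B_\theta)$, and denote by $C$ the generic curve over $K$ and by $J$ its Jacobian. A prime is called \emph{large} if it exceeds a constant depending only on $g$.

\subsection{The generic Jacobian}
Let
\[
U=\{(F,z,w)\in B_\theta\times\mathbb{A}^1\times\mathbb{G}_m:\ F(z,w)=0\}.
\]
Its generic fiber over $B_\theta$ is the complement $C^\circ$ of the marked points in $C$. Since $w\in V$, we can solve $F=0$ for the coefficient of the monomial $w$, and so
\begin{equation}\label{eq:U}
U\cong\mathbb{A}^1_z\times\mathbb{G}_{m,w}\times\mathbb{A}^{g-1}.
\end{equation}

\begin{lemma}\label{lem:pic}
Every $F\in B_\theta$ is irreducible. The marked points generate $\Pic C$, and the group of units on $C^\circ$ is $K^*w^{\ZZ}$. In particular, $J(K)=\Lambda/\ZZ\delta_0$, and this group is torsion-free.
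\end{lemma}

\begin{proof}
A factor of $F$ that does not involve $w$ divides both extreme coefficients in \eqref{eq:F}, so it is constant. Consider a factor whose degree in $w$ is strictly between $0$ and $r$. The product of its roots is a constant times a ratio of some of the $z-\zeta_i$ and some of the $z-z_i$. Expanding at infinity, we express a proper partial sum of the $\kappa_j$ through the $z_i$ and $\zeta_i$, contrary to genericity.

By \eqref{eq:U}, the ring $k[U]$ is factorial and its group of units is $k^*w^\ZZ$. The first fact gives $\Pic C^\circ=0$. The fibers of $U\to B_\theta$ are integral, so every prime divisor of $U$ that does not dominate $B_\theta$ is cut out by a polynomial on $B_\theta$. Hence a unit on $C^\circ$ becomes a unit on $U$ after multiplication by an element of $K^*$.
\end{proof}

\begin{lemma}\label{lem:end}
If $\operatorname{char}k$ is zero or large, then $\End(J_{\bar K})=\ZZ$. Hence $J$ is geometrically simple, its only automorphisms are $\pm1$, and it has only one principal polarization.
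\end{lemma}

\begin{proof}
Lefschetz pencils of curves of our bidegree exist in characteristic zero, and hence in large characteristic. Since $H^1(\PP^1\times\PP^1)=0$, the vanishing cycles span $H^1$ of a member. By \cite[Th\'eor\`eme 5.10]{Del74}, the $\ell$-adic monodromy group is open in the symplectic group. An endomorphism of the geometric generic Jacobian of the pencil commutes with an open subgroup, so it is an integer. Finally, $J$ specializes to this Jacobian, and specialization is injective on endomorphisms.
\end{proof}

\subsection{Rational points}
The next proof adapts Mumford's use of two-forms in \cite{Mum69}.

\begin{lemma}\label{lem:points}
Let $\operatorname{char}k=0$. If $r,n\geq3$, then $C(K)$ is the set of marked points. If $r=2$, it consists of the two points over each of the values $z=z_i,\zeta_i,\infty$. If $n=2$, it consists of the two points over each of the values $w=0,\infty,\rho_j$.
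\end{lemma}

\begin{proof}
The listed points are rational. Let $P\in C^\circ(K)$, and regard it as a rational map $P:B_\theta\rat\mathbb{A}^1\times\mathbb{G}_m$. Consider the form $\omega=dz\wedge dw/w$ on the total space of the family of smooth curves. Near $[\zeta_i]$ we have $z=\zeta_i+w\varphi$ with $\varphi$ regular, so $\omega=d\varphi\wedge dw$. The points $[z_i]$ are similar. Near $[\infty_j]$, with $u=1/z$, we have $\log(w/\rho_j)=\kappa_ju+u^2\varphi$, so $\omega=d\varphi\wedge du$. Thus $\omega$ is regular on the total space and restricts to zero on each marked section.

By Lemma~\ref{lem:pic}, there is $f\in K(C)^*$ whose divisor is $P$ plus a combination of marked points. The residues of the three-form $d\log f\wedge\omega$ along the points of $C$ are two-forms on the base, and their sum is zero. The residues at the marked points vanish, and the residue at $P$ is $P^*\omega$. Hence $P^*\omega=0$. The curves $C_F$ have no common point in $\mathbb{A}^1\times\mathbb{G}_m$, so the closure of the image of $P$ is a curve $\Gamma$.

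By \eqref{eq:U}, the preimage of $\Gamma$ in $U$ is irreducible of dimension $g$, so the section $P$ is dense in it. Thus a general $C_F$ meets $\Gamma$ at exactly one point. It follows that the restrictions of $F_0$ and $V$ to $\Gamma$ span a two-dimensional space, and that the ratio of any two independent elements of this space is a birational coordinate on $\Gamma$.

Let $n\geq3$, so that $w,zw\in V$. Suppose that $z$ is not constant on $\Gamma$. Then $z$ is a birational coordinate, and $F_0|_\Gamma$ is a combination of $w$ and $zw$. So some $F\in B_\theta$ vanishes on $\Gamma$. But $F$ is irreducible and $z$ has degree $r\geq2$ on $C_F$, a contradiction. Hence $\Gamma$ is a line $z=c$. For general $F$ the polynomial $F(c,w)$ has $r-1$ non-zero roots if $c$ is one of the $z_i,\zeta_i$, and $r$ of them otherwise. So $r=2$ and $c$ is one of these points.

Let $n=2$. Then $w,w^2\in V$, and the same argument shows that $\Gamma$ is a line $w=c$. The polynomial $F(z,c)$ must have degree one, so $c=\rho_j$ for some $j$.
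\end{proof}

\subsection{Bounded sequences}\label{ssec:bounded}
We shall twice pass between characteristic zero and large characteristic in the following standard way. Fix a quasi-projective scheme over $\ZZ$. Suppose that for infinitely many primes $p$ we are given an irreducible subvariety $Y_p$ of its fiber over an algebraically closed field $k_p$ of characteristic $p$. The sequence is \emph{bounded} if the degrees of the $Y_p$ are bounded. By B\'ezout's theorem, components of fibers of a fixed morphism form bounded sequences. Boundedness is preserved by taking closures of images under a fixed rational map, and by taking components of intersections with a fixed subscheme.

A non-principal ultraproduct of the $k_p$ is algebraically closed of characteristic zero, and a bounded sequence defines an irreducible variety over it. By {\L}o\'s's theorem, this variety has a given first-order property if and only if $Y_p$ has it for all $p$ in a member of the ultrafilter. In particular, graphs of rational or birational maps give graphs of such maps, and generic types give generic types.

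\subsection{Isomorphisms between families of spectral curves}

\begin{theorem}\label{thm:curves}
Let $\operatorname{char}k$ be zero or large, and let $\theta,\theta'$ be generic. Let $\alpha:C\to C'$ be an isomorphism of the generic curves that covers a birational map $B_\theta\rat B_{\theta'}$. Then $(r,n)=(r',n')$, and the coordinates $z',w'$, pulled back by $\alpha$, have the following form.
\begin{enumerate}[(i)]
\item If $n\geq3$, then $z'=az+b$ and $w'=c\,(f(z)w)^{\pm1}$, where $a,c\in k^*$ and $b\in k$. Here $f=1$ if $r\geq3$, and $f=\prod_{i\in N}(z-z_i)/\prod_{i\in N'}(z-\zeta_i)$ with $|N|=|N'|$ if $r=2$.
\item If $n=2$, then $w'=\gamma(w)$, where $\gamma\in\mathrm{PGL}_2(k)$ maps $\{0,\infty,\rho_j\}$ onto $\{0,\infty,\rho'_j\}$, and
\[
z'\,dw'/w'=a\,z\,dw/w+\xi .
\]
Here $a\in k^*$, and $\xi$ is a one-form on $\PP^1_w$, defined over $k$, whose poles are simple and lie in $\{0,\infty,\rho_j\}$.
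\end{enumerate}
\end{theorem}

\begin{proof}
First let $\operatorname{char}k=0$. If $r,n\geq3$, the canonical system of $C$ is very ample by adjunction. If $r=2$ or $n=2$, then $C$ is hyperelliptic, and by Lemma~\ref{lem:points} it has $4g+6$ or $2g+6$ rational points respectively. So $\theta$ and $\theta'$ fall into the same one of these three cases. In the last two cases the genus determines the size.

\emph{The case $r,n\geq3$.} By Lemma~\ref{lem:points}, $\alpha$ is a bijection on the marked points. By Lemma~\ref{lem:pic}, $w'=cw^{\pm1}$ with $c\in K^*$. Hence $n=n'$, $r=r'$, and the points $[\infty_j]$ of the two curves correspond. Evaluating at one of them gives $c\in k$. The functions $z'$ and $z$ have the same polar divisor. On the quadric $H^1(\cO(1-n,-r))=0$, so the functions with these poles are spanned by $1$ and $z$. Thus $z'=az+b$ with $a,b\in K$. Both $z$ and $z'$ take values in $k$ at the points $[z_i]$, so $a,b\in k$.

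\emph{The case $r=2$.} The hyperelliptic pencil is unique, so $z'=\gamma(z)$ with $\gamma\in\mathrm{PGL}_2(K)$. By Lemma~\ref{lem:points}, $\gamma$ maps $\{z_i,\zeta_i,\infty\}$ onto the primed set, so it is defined over $k$. The divisor of $w'$ is supported on rational points. Multiplying by powers of $z-z_i$ and $z-\zeta_i$ we can make $w'$ a unit on $C^\circ$. Hence $w'=cw^{m}f_1(z)$, where $c\in K^*$ and $f_1$ is a product of such powers.

The orders of $w^mf_1$ at the two points over $z_i$, or over $\zeta_i$, differ by $|m|$, and over $\infty$ they are equal. The orders of $w'$ differ by one over $2n$ of these values and are equal over $\gamma^{-1}(\infty)$. So $m=\pm1$ and $\gamma(\infty)=\infty$. Write $w'=c(fw)^m$. Since $w'$ has only simple zeros and poles, $f$ has order $0$ or $1$ at $z_i$ and order $0$ or $-1$ at $\zeta_i$. Since $w'$ takes values in $k^*$ over infinity, $|N|=|N'|$ and $c\in k$.

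\emph{The case $n=2$.} As before, $w'=\gamma(w)$ with $\gamma$ as stated. Let $\iota$ be the hyperelliptic involution, let $\lambda=z\,dw/w$, and put $\lambda_\pm=\lambda\pm\iota^*\lambda$. The coefficients of $z^2$ and $z$ in $F$ are fixed, so $\lambda_+$ is a form of the kind allowed for $\xi$. The form $\lambda_-$ has simple poles at the $2g+6$ rational points, with residues $\pm(z_1-z_2)$, $\pm(\zeta_1-\zeta_2)$, $\pm\kappa_j$, and no other poles. It vanishes to second order at each of the $2g+2$ ramification points, and by a count of degrees it has no other zeros. So $\lambda'_-$ and $\lambda_-$ have the same divisor, and $\lambda'_-=a\lambda_-$ with $a\in K^*$. The residues show that $a\in k$. Now take $\xi=(\lambda'_+-a\lambda_+)/2$.

\emph{Large characteristic.} We first check that the map from $B_\theta$ to the moduli space of curves is generically finite. In characteristic zero, take a general rational curve of our bidegree. It has $g$ nodes and lies in $B_{\theta_0}$ for some type $\theta_0$. By adjunction, $V$ is the space of sections of its dualizing sheaf. A section vanishing at all the nodes is a regular differential on $\PP^1$, so it is zero. Therefore the smoothing parameters of the nodes are local coordinates on $B_{\theta_0}$, and the map to the moduli stack of stable curves is unramified at this point. This is an open condition. It therefore holds at the generic point for generic $\theta$, in zero and in large characteristic.

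Consequently the graph of $\alpha$ is dense in a component of the scheme of isomorphisms between smooth members of $B_\theta$ and $B_{\theta'}$. This scheme is a fiber of a fixed morphism of finite type over $\ZZ$, and only finitely many sizes have a given genus. So counterexamples for infinitely many $p$ would form a bounded sequence. By Section~\ref{ssec:bounded} they would give a counterexample in characteristic zero.
\end{proof}

\section{The Isomonodromic Case}\label{sec:isom}

Until Section~\ref{ssec:lift} the field $k$ has characteristic $p$ and $h=1$. The coordinates on spectral curves are now $(t,w)$.

\subsection{Integrability in characteristic $p$}
Let $C$ be a smooth member of $B_{\theta^{[p]}}$, and let $\pi:\tilde C\to C$ be the cover $z^p-z=t$. The map $z\mapsto t$ is \'etale over finite $t$, and $C\to\PP^1_t$ is \'etale over infinity, so $\tilde C$ is smooth. The automorphism $\sigma$ generates the Galois group of $\pi$. Over $[\infty_j]$ there is a single point $\tilde\infty_j$, with local parameter $u=1/z$. Since $\sigma u=u/(1+u)$, the automorphism $\sigma$ is the identity on the subscheme $2\tilde\infty_j$. The cover is wildly ramified, and we need the following form of descent.

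\begin{lemma}\label{lem:descent}
Pull-back identifies line bundles on $C$ with those $\langle\sigma\rangle$-linearized line bundles on $\tilde C$ for which $\sigma$ acts as the identity over each $2\tilde\infty_j$. The same holds in families over any base.
\end{lemma}

\begin{proof}
Over finite $t$ this is \'etale descent. Let $\cO\supset\cO_0$ be the local rings of $\PP^1_z$ and $\PP^1_t$ at infinity. Put $\partial=(\sigma u-u)^{-1}(\sigma-1)$, an element of the skew group ring $k(z)\rtimes\langle\sigma\rangle=\End_{k(t)}k(z)$. Since $\sigma u-u$ is a unit times $u^2$, the operator $\partial$ preserves $\cO$, and it preserves any linearized bundle as in the statement.

On $\cO/t^{-1}\cO=k[u]/u^p$ we have $\partial u^m=mu^{m-1}+O(u^m)$. A non-zero subspace stable under $u$ contains $u^{p-1}$. If it is also stable under $\partial$, it is the whole space. By Burnside's theorem and Nakayama's lemma, $\cO$ and $\partial$ generate the matrix algebra $\End_{\cO_0}\cO$. Every module over this algebra is canonically of the form $\cO\otimes_{\cO_0}N$, and this remains true after base change.
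\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
(i) We have $\bPsi(z+1)\bL(z)=\bL(z)\bPsi(z)$, so the characteristic polynomial of $\bPsi$ depends only on $t$. At each point of $z_i+\FF_p$ or $\zeta_i+\FF_p$ exactly one factor of $\bPsi$ is singular. Hence $I$ is a polynomial of the form \eqref{eq:F}. At infinity we use a diagonalizing frame. To any given order the $j$-th entry of $\bL$ can be written as $\rho_j\prod_l(1+x_l/z)$ with $\sum_l x_l=\kappa_j$. The corresponding entry of $\bPsi$ is then
\[
\rho_j^p\prod_l\Big(1+\frac{\wp(x_l)}{t}\Big)=\rho_j^p\Big(1+\frac{\wp(\kappa_j)}{t}+O(t^{-2})\Big).
\]
So $I\in B_{\theta^{[p]}}$. The map $T_\delta$ does not change $\bL$ as a rational map, so it preserves $I$.

(ii) Let $(E,\bL)\in I^{-1}(F)$ and $C=C_F$. As in Section~\ref{ssec:spectral}, the operator $\bPsi$ makes $E$ the direct image of a line bundle $\cN$ on $\tilde C$. Since $\bL$ intertwines $\bPsi$ and $\sigma^*\bPsi$, it comes from a rational map $A:\cN\rat\sigma^*\cN$. This map has three properties:
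\begin{enumerate}[(a)]
\item the product of the $p$ shifts of $A$ is $w$;
\item $A$ has the same divisor as $w$ over $z=z_i$ and $z=\zeta_i$, and is invertible elsewhere;
\item $A=\rho_j(1+\kappa_ju)$ on $2\tilde\infty_j$.
\end{enumerate}
Conversely, the direct image of a pair $(\cN,A)$ with these properties is a d-connection of type $\theta$ with $I=F$. The correspondence holds in families.

For two such pairs, $A'/A$ is a linearization of $\cN'\otimes\cN^{-1}$ as in Lemma~\ref{lem:descent}. So the pairs differ by the pull-back of a unique line bundle on $C$, which has degree zero when $\deg E=\deg E'$. Conversely, twisting by such a pull-back preserves (a)--(c). Hence $I^{-1}(F)$ is a torsor under the Jacobian.

The modification $T_{[\zeta_i]}$ twists $\cN$ by the zero of $A$ over $\zeta_i$ and moves this zero one step along its $\sigma$-orbit. So $T_{[\zeta_i]}^p$ is the twist by $\pi^*[\zeta_i]$. The points $[z_i]$ are treated in the same way, and $T_{[\infty_j]}^p$ is the twist by $p\,\tilde\infty_j=\pi^*[\infty_j]$.

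(iii) Let the step $h$ vary, with $t=z^p-h^{p-1}z$ and $\bPsi=\bL(z+(p-1)h)\cdots\bL(z)$. The polynomial $I$ depends regularly on $(h,\bL)$. At $h=0$ we have $\bPsi=\bL^p$, so $I$ is the ordinary spectral polynomial with its coefficients raised to the power $p$. It therefore defines a smooth curve for general $\bL$. By openness and rescaling, the same is true for $h=1$ at a general point of $M_\theta$. The fibers over smooth curves have dimension $g$ and $\dim M_\theta=2g$, so $I$ is dominant.
\end{proof}

From now on $\theta$ is generic, $g\geq2$, and $p$ is large. Then $\theta^{[p]}$ is also generic, and we use the notation $K$, $C$, $J$ of Section~\ref{sec:isosp} for it. The generic fiber $X$ of $I$ is a $J$-torsor with $K(X)=k(M_\theta)$. In particular, $K$ is algebraically closed in $k(M_\theta)$. We call $K$ the \emph{field of integrals}.

\subsection{The action of the symmetries}\label{ssec:symm}
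The elementary symmetries preserve the field of integrals, because they transform the curve $C$ by explicit formulas. For (S2)--(S5) these are read off from the definition of $\bPsi$. The point $(t,w)$ goes respectively to
\begin{equation}\label{eq:symm}
(t-\wp(b),\,c^pw),\qquad (t,\,w^{-1}),\qquad(-t,\,w),\qquad\Big(t,\ \frac{t-\wp(z_i)}{t-\wp(\zeta_j)}\,w\Big).
\end{equation}

For (S6), consider the algebra $k\langle z,x^{\pm1}\rangle$ with $xz=(z+1)x$. Its center is $k[t,w^{\pm1}]$, where $w=x^p$. Take the module generated by the entries of vectors $\psi$ and $\chi$, with relations
\[
(x-\bL_0)\psi=\mathbf{P}\chi,\qquad(z-\mathbf{Z})\chi=\mathbf{Q}\psi .
\]
If we invert the non-zero polynomials in $t$, we get the difference system $x\psi=\bL(z)\psi$, on which $w$ acts by $\bPsi$. If we invert the non-zero polynomials in $w$, we get the system \eqref{eq:fuchs}, with $z=-x\,d/dx$, on which $t$ acts by the $p$-curvature $-x^p(d/dx)^p$. The irreducible curve $C$ survives both localizations and has degree two in $t$. So it is also the spectral curve of the $p$-curvature of \eqref{eq:fuchs}, and $-t\,dw/w$ is its tautological one-form.

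Hence a M\"obius map of $x$ induces its Frobenius twist on $w$ and preserves $t\,dw/w$. Multiplying $\chi$ by $(x-x_j)^e$ adds $\pm\wp(e)\,dw/(w-x_j^p)$ to this form. After (S6) exactly one of the two points over $w=x_j^p$ is a pole of $t$, and the two choices of exponent give the two points.

\subsection{The torsor remembers the step}
Theorem~\ref{thm:curves} allows an arbitrary rescaling of $t$, which would correspond to a change of the step $h$. The curves cannot detect this change, but the torsor $X$ does.

\begin{lemma}\label{lem:brauer}
Let $X'$ be the generic fiber of $I$ for a second type $\theta'$. Suppose that the bases and the generic curves of $\theta$ and $\theta'$ are identified so that $t'=at+b$ and $w'=cw$, with $a,c\in k^*$ and $b\in k$. If there is an isomorphism $X\to X'$ that is equivariant with respect to the automorphism $\eta=\pm1$ of $J$, then $a=\eta$.
\end{lemma}

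\begin{proof}
Write $[t,w^{-1})$ for the cyclic algebra over $K(C)$ generated by $z$ and $Y$ with
\[
z^p-z=t,\qquad Y^p=w^{-1},\qquad YzY^{-1}=z+1 .
\]
Since $X$ is smooth, it has a point $(\cN,A)$ over a finite Galois extension of $K$. The algebra acts on rational sections of $\pi_*\cN$, with $Y=A^{-1}\sigma^*$, and $\mathcal{E}nd(\pi_*\cN)$ is an order in it. This order does not change when $\cN$ is twisted by a line bundle from $C$, so it does not depend on the point. It therefore descends to an Azumaya algebra $\cA$ on $C$. By construction, the $\Pic$-torsor of splitting modules of $\cA$ is the one induced by $X$.

In the exact sequence
\[
\Br K\longrightarrow\ker\big(\Br C\to\Br C_{K^s}\big)\longrightarrow H^1(K,\Pic C_{K^s}),
\]
the class of an Azumaya algebra goes to the class of its torsor of splitting modules, up to a universal sign, see \cite{CTS21}. Let $\cA'$ be the algebra attached to $X'$. Since $[X']=\eta[X]$, the class $[\cA']-\eta[\cA]$ comes from $\Br K$. At the rational point $[z_1]$ the functions $t$ and $t'$ take values in $k$, so both Artin--Schreier covers split there, and so do both algebras. Hence $[\cA']=\eta[\cA]$.

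The symbol is additive in its first argument and multiplicative in its second. Also $b\in\wp(k)$ and $c\in k^{*p}$. So the algebra $[(a-\eta)t,w^{-1})$ is split over $K(C)$. By \eqref{eq:U}, $K(C)=k(t,w,y_1,\dots,y_{g-1})$ is purely transcendental. If $a\neq\eta$, it follows that $w$ is a norm from the field $k(v,w,y_1,\dots,y_{g-1})$, where $v^p-v=(a-\eta)t$. This is impossible, because the order of every such norm at $w=0$ is divisible by $p$.
\end{proof}

\subsection{Rigidity in characteristic $p$}

\begin{theorem}\label{thm:rigidp}
Let $\theta,\theta'$ be generic, let $g\geq2$, and let $p$ be large. Let $\Phi:M_\theta\rat M_{\theta'}$ be a birational map that pulls the field of integrals $K'$ back into $K$. Then $(r,n)=(r',n')$ and
\[
S\circ\Phi=S_2\circ T_\delta .
\]
Here $\delta\in\Lambda$, $S_2$ is a symmetry \textup{(S2)}, and $S$ belongs to a finite list of compositions of elementary symmetries that depends only on $(r,n)$.
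\end{theorem}

\begin{proof}
Both fields of integrals have transcendence degree $g$ and are algebraically closed in the function field, so $\Phi$ identifies them. A birational map between torsors under abelian varieties is an isomorphism. So $\Phi$ gives an isomorphism $X\to X'$, equivariant with respect to an isomorphism $J\to J'$. By Lemma~\ref{lem:end}, the latter preserves the principal polarizations. By the classical Torelli theorem, in the form valid over any field \cite{Ser01}, there is an isomorphism $\alpha:C\to C'$ over $K$. Theorem~\ref{thm:curves} describes $\alpha$ and shows that the sizes agree.

We now compose $\Phi$ with symmetries to arrange that
\begin{equation}\label{eq:normal}
t'=at+b,\qquad w'=cw .
\end{equation}
Let $n\geq3$. By \eqref{eq:symm}, we can remove the exponent $-1$ in Theorem~\ref{thm:curves}(i) by (S3), and the factor $f$ by at most $n$ moves (S5).

Let $n=2$. We use (S6) with a M\"obius map that undoes $\gamma$ up to a scaling. We choose the exponents so that $t'$ and $t$ have their poles at the same point over each $w=\rho_j^p$. By Section~\ref{ssec:symm}, we then have $w'=cw$ and $t'\,dw/w=a\,t\,dw/w+\xi$, with a new form $\xi$ of the same kind. At the other point over $\rho_j^p$ both $t$ and $t'$ are regular, so $\xi$ has no pole at $\rho_j^p$. Hence $\xi=b\,dw/w$, and \eqref{eq:normal} holds.

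Since $\operatorname{Aut}J=\{\pm1\}$, the new map is equivariant with respect to $\eta=\pm1$. Lemma~\ref{lem:brauer} gives $a=\eta$. Composing with (S4) if necessary, we get $a=1$, and then $\eta=1$ by the same lemma. After a relabeling and a symmetry (S2) we have $t'=t$, $w'=w$ and $\theta'^{[p]}=\theta^{[p]}$. Only finitely many choices were involved before this last symmetry.

Now $\rho_j'=\rho_j$, and the other entries of $\theta'$ and $\theta$ differ by elements of $\FF_p$. By \eqref{eq:type}, $\theta'=\theta+\delta_1$ for some $\delta_1\in\Lambda$. The map $T_{\delta_1}^{-1}\circ\Phi$ is a $J$-equivariant automorphism of $X$ over $K$, so it is the translation by an element of $J(K)$. By Lemma~\ref{lem:pic} and Theorem~\ref{thm:modp}(ii), it equals $T_{\delta_2}^p$ for some $\delta_2\in\Lambda$. Take $\delta=\delta_1+p\,\delta_2$.
\end{proof}

\subsection{Return to characteristic zero}\label{ssec:lift}
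The vector $\delta$ in Theorem~\ref{thm:rigidp} may depend on $p$. We control it by degenerating to the isospectral case. Let $\mathbf{M}$ be the scheme over $\ZZ$ of pairs $(\theta,\bL)$, where the conjugation is fixed by setting the off-diagonal entries in the first row of $\bL_1+\dots+\bL_n$ equal to one. We regard $T_\delta$ as a birational self-map of its main component.

\begin{lemma}\label{lem:bounded}
Let $\delta_p\in\Lambda$ be given for infinitely many primes $p$. Suppose that the graphs of the maps $T_{\delta_p}$ on $\mathbf{M}\otimes\bar\FF_p$ form a bounded sequence. Then infinitely many $\delta_p$ lie in one class of $\Lambda/\ZZ\delta_0$.
\end{lemma}

\begin{proof}
The map with step $h\neq0$ is obtained from the map with step $1$ by rescaling $z$. So the graphs of the maps $T_{\delta_p}$, with $h$ as an additional variable, also form a bounded sequence. By the proof of Lemma~\ref{lem:irr}, these maps are defined at the generic point of $h=0$. Hence the graph of the isospectral map $T_{\delta_p}$ is a component of the intersection of the closure of this graph with $h=0$. So the isospectral graphs are bounded too.

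Apply to them the fixed map $(\cN,\cN')\mapsto\cN'\otimes\cN^{-1}$, defined for pairs of matrices with the same smooth spectral curve. We find that the sections of the relative Jacobian given by the divisors $\delta_p$ form a bounded sequence. By Section~\ref{ssec:bounded} they define a rational section in characteristic zero. By Lemma~\ref{lem:pic} this section is given by some $\delta\in\Lambda$. So $\delta_p$ and $\delta$ define the same section for infinitely many $p$, and Lemma~\ref{lem:pic} in characteristic $p$ gives $\delta_p-\delta\in\ZZ\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:torelli} and~\ref{thm:equiv}]
For Theorem~\ref{thm:equiv} we work over an algebraic closure of $\CC(s)$. We write $\theta$, $\theta'$, $\Phi$ for $\theta+s\delta$, $\theta'+s\delta'$, $\Phi(s)$; these types are again generic. In both theorems, choose a finitely generated ring $R$ over which all the data are defined. For each large $p$ choose a minimal prime of $R$ over $p$, and let $k_p$ be the algebraic closure of its residue field.

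By generic flatness, a fixed non-zero element of $R$ stays non-zero in $k_p$ for all large $p$, and a fixed algebraically independent tuple stays algebraically independent. So for large $p$ the types $\theta,\theta'$ remain generic, and $\Phi$ reduces to a birational map $\Phi_p$. We claim that $\Phi_p$ pulls $K'$ back into $K$.

In Theorem~\ref{thm:torelli}, the map $\Phi_p$ is regular outside a closed subset of $\cM_\theta$ of dimension at most $2g-2$. This subset meets the generic fiber $X$ in codimension at least two. The components of $I'\circ\Phi_p$ are regular functions on the rest of $X$. Since $X$ is smooth, complete and geometrically connected, they belong to $K$.

In Theorem~\ref{thm:equiv}, take $R$ to be a localization of $R_0[s]$ with $R_0\subset\CC$. Then every $\Phi_p(s+m)$ with $m\in\ZZ$ is defined. Iterating \eqref{eq:conj} $p$ times gives $\Phi_p\circ T_\delta^p=T_{\delta'}^p\circ\Phi_p$. So the components of $I'\circ\Phi_p$ are invariant under $T_\delta^p$. By Theorem~\ref{thm:modp}(ii) and Lemma~\ref{lem:pic}, this map is the translation of $X$ by an element of infinite order. Its orbits are Zariski dense, because $J$ is geometrically simple. Hence its invariant functions belong to $K$. This proves the claim.

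By Theorem~\ref{thm:rigidp}, the sizes agree, and one composition $S$ serves for infinitely many $p$. We keep only these primes and replace $\Phi$ by $S\circ\Phi$. We then compose with a symmetry (S2), in characteristic zero, so that $\rho_1'=\rho_1$ and $z_1'=z_1$. After discarding finitely many primes, $\Phi_p$ is a transformation of the lattice followed by a symmetry (S2) with $c=1$ and $b\in\FF_p$. Such a symmetry is a power of $T_{\delta_0}$. Hence $\Phi_p=T_{\delta_p}$ for some $\delta_p\in\Lambda$.

The graph of $\Phi$ is a fixed scheme of finite type over $R$, and hence over $\ZZ$. Since $\theta$ is generic over $\FF_p$, the graph of $T_{\delta_p}$ in $\mathbf{M}\times\mathbf{M}$ is the closure of the image of one component of its reduction. These graphs are therefore bounded. By Lemma~\ref{lem:bounded}, there is $\mu\in\Lambda$ with $\delta_p=\mu+m_p\delta_0$ for infinitely many $p$. We may assume that the coefficient of $[z_1]$ in $\mu$ is zero. Then $z_1'=z_1$ forces $p\mid m_p$. Since $T_{\delta_0}^p$ is the identity in characteristic $p$, we get $\Phi_p=T_\mu$ for infinitely many $p$. Therefore $\theta'=\theta+\mu$ and $\Phi=T_\mu$, and the original map is standard.
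\end{proof}

\end{document}
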